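\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\comb}{\mathsf{comb}}

\begin{document}

\title{Determinizability of Min-Plus Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
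\keywords{weighted tree automata, tropical semiring, determinization, ambiguity, delays}

\begin{abstract}
We study the problem of deciding whether a tree automaton weighted over the min-plus semiring is equivalent to a deterministic one. For words, this problem was recently proved decidable. For trees, decidability was known for finitely ambiguous automata. We prove that the problem is undecidable for trees, already for automata with eleven states. So is the existence of an equivalent unambiguous, finitely sequential, finitely ambiguous or polynomially ambiguous automaton. We also prove that, for polynomially ambiguous tree automata, one can decide whether there is an equivalent deterministic automaton, and whether there is an equivalent unambiguous one.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{min-plus tree automaton} maps a tree to the least weight of its accepting runs. Such automata describe the cost of a best parse or a best derivation. It is often useful to replace one by a \emph{deterministic} automaton, which computes the same value in a single bottom-up pass, with a finite control and one accumulator. In language processing, for instance, this removes duplicates from lists of best derivations~\cite{MK06}. A deterministic equivalent need not exist, and the \emph{determinizability} (or \emph{sequentiality}) problem asks whether it does.

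For words, the problem stood for about thirty years, until Almagor, Arbel and Sheinvald proved it decidable~\cite{AAS26}. For trees, Paul proved it decidable for finitely ambiguous automata~\cite{Pau17}. To our knowledge, both the general case and the polynomially ambiguous case have remained open. This paper settles both.

Related questions arise in the work of Filiot, Gauwin, Reynier and Servais on the streaming evaluation of nested word transductions~\cite{FGRS19}. They measure the memory of a deterministic evaluator by the \emph{delay} between runs on the same input, and they separate two ways in which a delay can grow: \emph{horizontally}, at a fixed level of nesting, and \emph{vertically}, from one level to the next. Excluding horizontal growth yields a bound that depends on the height of the input. Excluding both yields a uniform bound on well-nested inputs. Each kind of growth is exposed by repeating a part of the input, side by side or in a nested way.

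A similar distinction appears in the delays between weighted runs. A min-plus tree automaton can use the delay reached in one subtree as a cap on the delays in another. Horizontal growth is then limited by what lower levels have achieved, and vertical growth can be made conditional on a correct computation. This leads to undecidability. When the ambiguity is polynomial, two similar ways of repeating a part of the input lead to a decision procedure instead.

\subsection*{Contributions}
From a two-counter machine we build a min-plus tree automaton with eleven states. If the machine halts, the automaton is determinizable. If it does not, every equivalent automaton is exponentially ambiguous. Hence one cannot decide whether an automaton has an equivalent in a given class, for any class between the deterministic and the polynomially ambiguous automata (Theorem~\ref{thm:undec}). Determinizability is complete for the recursively enumerable sets, and the size of the deterministic automaton has no computable bound. Undecidability persists for a fixed three-letter alphabet with weights $0$ and $1$, and it carries over to min-plus visibly pushdown automata.

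Exponential ambiguity is unavoidable in such a reduction. For automata that are not exponentially ambiguous, we show that one can decide whether a deterministic equivalent exists, and whether an unambiguous one exists (Theorem~\ref{thm:dec}).

\subsection*{Related Work}
Delays and the twinning property originate in the work of Choffrut on transducers~\cite{Cho77}, and were carried over to min-plus word automata by Mohri~\cite{Moh97}. On words, the existence of deterministic and of unambiguous equivalents was proved decidable for finitely ambiguous automata in~\cite{KLMP04}, for polynomially ambiguous automata in~\cite{KL09}, and in general in~\cite{AAS26,AAS25}. Both problems are also decidable for word automata over number fields~\cite{BS23}.

On trees, the twins property is sufficient for determinizability~\cite{BMV10}, and it is decidable~\cite{BF12}. For finitely ambiguous automata, Paul decided the existence of deterministic, unambiguous~\cite{Pau17} and finitely sequential~\cite{Pau20} equivalents. A general reference on weighted tree automata is~\cite{FV22}.

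Several ingredients of our proofs come from earlier work. The plan of approximating an automaton by an unambiguous one up to a constant, and then correcting the error, is that of Kirsten and Lombardy~\cite{KL09}. The loop criterion for exponential ambiguity goes back to~\cite{Sei89,WS91}. Our decision procedure calls the algorithms of~\cite{Pau17} and~\cite{CL08}. Checking a counter machine by runs of opposite weights is a technique used by Almagor, Boker and Kupferman~\cite{ABK22} to reprove Krob's undecidability theorem~\cite{Kro94}. Sums of minima over blocks are known to separate polynomial from exponential ambiguity on words~\cite{Kir08,MR18}. What is new in our reduction is the cap on the delays, which the automaton has to earn one unit at a time.

\section{Min-Plus Tree Automata and Delays}

\subsection*{Trees and contexts}
Trees are finite terms over a finite ranked alphabet. The size $|t|$ of a tree is its number of nodes. An \emph{antichain} is a set of nodes none of which is an ancestor of another. A \emph{context} is a tree in which one leaf is a hole. A \emph{piece} of $t$ is either a subtree of $t$, or a context obtained from a subtree of $t$ by replacing one of its own subtrees with a hole.

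\subsection*{Automata}
\begin{defi}
A \emph{min-plus tree automaton}, or simply an \emph{automaton}, consists of a finite set $Q$ of states, a set of transitions $a(q_1,\dots,q_k)\to q$ where $a$ has rank $k$, and a set $F\subseteq Q$ of final states. Each transition and each final state has a weight in $\Z$.
\end{defi}

We call $q_1,\dots,q_k$ the \emph{sources} of the transition and $q$ its \emph{target}, and we write its weight above the arrow. A \emph{run} $\rho$ on a tree or a context labels the nodes by states, in accordance with a transition at every node other than the hole. Its \emph{weight} $\wt(\rho)$ is the sum of the weights of these transitions. It is a run \emph{to} the state at the root and, on a context, \emph{from} the state at the hole. The restriction of $\rho$ to a piece $P$ is written $\rho|_P$.

A run on a tree is \emph{accepting} if it is a run to a final state. Its \emph{total weight} also includes the weight of that state. The \emph{domain} of an automaton $\A$ is the set of trees with an accepting run. For $t$ in the domain, $\A(t)$ is the least total weight of an accepting run on $t$, and the runs that attain it are \emph{optimal}. Two automata are \emph{equivalent} if they define the same partial function. Negating all weights transfers our results to the max-plus semiring.

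An automaton is \emph{reduced} if each state occurs in some accepting run. The other states can be found and removed. We write $p\preceq q$ if some context has a run from $p$ to $q$. This is a computable preorder, and $\approx$ denotes the associated equivalence.

\subsection*{Determinism and ambiguity}
An automaton is \emph{deterministic} if no two transitions have the same letter and the same sources, and \emph{finitely sequential} if it is a disjoint union of deterministic automata. It is \emph{unambiguous}, \emph{finitely ambiguous} or \emph{polynomially ambiguous} if the number of accepting runs on a tree $t$ is bounded by $1$, by a constant, or by a polynomial in $|t|$, respectively. It is \emph{exponentially ambiguous} if there is a constant $C$ such that, for all $k\geq1$, some tree of size at most $Ck$ has at least $2^k$ accepting runs. An automaton is \emph{determinizable} if it has a deterministic equivalent, and \emph{disambiguable} if it has an unambiguous one.

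\subsection*{Reweighting}
Let $\pi$ map states to numbers. \emph{Reweighting by $\pi$} adds $\pi(q_1)+\dots+\pi(q_k)-\pi(q)$ to the weight of each transition $a(q_1,\dots,q_k)\to q$, and adds $\pi(q)$ to the weight of each final state $q$. Total weights are unchanged. The weight of a run on a tree or a context changes by at most $2\max|\pi|$.

\begin{rem}\label{rem:real}
Allowing real weights in the equivalent automaton changes neither determinizability nor disambiguability. Consider a reduced unambiguous automaton with real weights and integer values, and let $\pi(q)$ be the weight of some run to $q$ on a tree. Any two runs to $q$ on trees can be completed in the same way into accepting runs, which are optimal. Their weights therefore differ by an integer, and reweighting by $\pi$ makes all weights integers.
\end{rem}

\subsection*{Delays}
When the automaton is understood, $t[q]$ denotes the least weight of a run to $q$ on $t$, or $\infty$ if there is none. For $t=a(t_1,\dots,t_k)$ we have
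\begin{equation}\label{eq:rec}
t[q]=\min\{\,w+t_1[q_1]+\dots+t_k[q_k]\ \mid\ a(q_1,\dots,q_k)\xrightarrow{w}q\,\}.
\end{equation}
The \emph{delay} $\Delta(t)$ is the largest difference between two finite values $t[p]$ and $t[q]$. It is $0$ if $t$ has no run. The next statement is the usual weighted subset construction~\cite{Moh97,BMV10}.

\begin{prop}\label{prop:subset}
An automaton whose delays are bounded is determinizable.
\end{prop}

\begin{proof}
Take as states the vectors $(t[q]-\min_p t[p])_{q\in Q}$, where $t$ ranges over the trees that have a run. There are finitely many of them. Given a letter and $k$ such vectors, apply~\eqref{eq:rec} to these vectors. If the result has a finite entry, let $w$ be its least entry, and create a transition of weight $w$ to the result decreased by $w$. By induction, the run on $t$ reaches the vector of $t$ with weight $\min_p t[p]$. The final weight of a vector $x$ is the minimum, over $q\in F$, of $x_q$ plus the final weight of $q$. The vector is final when this minimum is finite.
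\end{proof}

\begin{exa}\label{ex:branch}
Take a constant $a$, a binary letter $f$, and the transitions
\[
a\xrightarrow{0}z,\qquad a\xrightarrow{0}p,\qquad f(z,z)\xrightarrow{0}z,\qquad f(p,z)\xrightarrow{1}p,\qquad f(z,p)\xrightarrow{1}p,
\]
where $p$ is final with weight $0$. There is one accepting run per leaf. Both the value and the delay of a tree equal the length of its shortest branch. The delays are thus unbounded, although they stay bounded when any one context is iterated.
\end{exa}

\subsection*{Two known results}
We use the following theorems in Sections~\ref{sec:compare} and~\ref{sec:poly}. The undecidability proof does not depend on them.

\begin{thm}[Colcombet and L\"oding~\cite{CL08,CL10}]\label{thm:CL}
It is decidable whether an automaton with weights in $\Nat$ is bounded on its domain.
\end{thm}

\begin{thm}[Paul~\cite{Pau17}]\label{thm:Paul}
It is decidable whether a finitely ambiguous automaton is disambiguable, and whether it is determinizable.
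\end{thm}

Paul works in the max-plus semiring over the reals. The form above follows by negation and Remark~\ref{rem:real}.

\section{Comparison with an Unambiguous Automaton}\label{sec:compare}

In this section, $\A$ is an arbitrary automaton and $\U$ is an unambiguous automaton with the same domain. Let $\D$ be the reduced product of $\A$ and $\U$, in which each weight is the weight in $\A$ minus the weight in $\U$. Since $\U$ has exactly one accepting run on each tree $t$ of the domain, $\D(t)=\A(t)-\U(t)$.

\begin{lem}\label{lem:pi}
For a state $s$ of $\D$, let $\pi(s)$ be the infimum of the weights of the runs to $s$ on trees. It is decidable whether $\D$ is bounded from below. If it is, then $\pi$ is finite and computable, and reweighting by $\pi$ makes all transition weights nonnegative.
\end{lem}

\begin{proof}
Let $n$ be the number of states. Define $\pi_i$ like $\pi$, using only trees whose branches have at most $i$ nodes. Then $\pi_{i+1}$ is computed from $\pi_i$ by a fixed rule, so $\pi_n=\pi_{n+1}$ implies $\pi=\pi_n$.

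Suppose that some run on a context, from a state $s$ to itself, has negative weight. Iterating it gives $\pi(s)=-\infty$. Then $\pi_n\neq\pi_{n+1}$, and $\D$ is unbounded from below because it is reduced. If there is no such run, removing loops never increases a weight. Then $\pi=\pi_n=\pi_{n+1}$, and $\D$ is bounded from below. In this case $\pi(s)\leq w+\sum_i\pi(s_i)$ for every transition $a(s_1,\dots,s_k)\xrightarrow{w}s$, which is the last claim.
\end{proof}

\begin{prop}\label{prop:compare}
It is decidable whether $\A-\U$ is identically zero, and whether it is bounded. If it is bounded, one can compute an unambiguous automaton equivalent to $\A$.
\end{prop}

\begin{proof}
If $\D$ is unbounded from below, both answers are negative. Otherwise, by Lemma~\ref{lem:pi}, we may assume that its transition weights are nonnegative. Let $j_0$ be a lower bound on its final weights. The set $L_j=\{t\mid\D(t)\leq j\}$ is empty for $j<j_0$. For $j\geq j_0$ it is effectively regular, since a finite automaton can guess a run and count its weight up to $j-j_0$.

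Now $\D$ is identically zero iff $L_{-1}$ is empty and $L_0$ is the whole domain. Boundedness does not depend on the final weights, so it is decidable by Theorem~\ref{thm:CL}. If $\D$ is bounded, search for $j_1$ such that $L_{j_1}$ is the whole domain. For $j_0\leq j\leq j_1$, take the product of $\U$ with a deterministic automaton for $L_j\setminus L_{j-1}$, and add $j$ to its final weights. The disjoint union of these automata is unambiguous and equivalent to $\A$.
\end{proof}

Equality of domains is decidable. By enumerating candidates $\U$ we therefore obtain:

\begin{cor}\label{cor:re}
Determinizability and disambiguability are recursively enumerable. When a deterministic (resp.\ unambiguous) equivalent exists, one can be computed.
\end{cor}

The next lemma says that, in a disambiguable automaton, an optimal run never falls far behind another accepting run.

\begin{lem}\label{lem:delay}
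If $\A$ is disambiguable, there is a constant $B$ such that
\[
\wt(\rho|_P)\leq\wt(\rho'|_P)+B
\]
for every tree $t$, every piece $P$ of $t$, every optimal run $\rho$ on $t$ and every accepting run $\rho'$ on $t$.
\end{lem}

\begin{proof}
Choose $\U$ equivalent to $\A$, so that $\D$ is identically zero, and reweight $\D$ by $\pi$. The transition weights become nonnegative. So do the final weights, because each is now the total weight of some accepting run. Let $\upsilon$ be the accepting run of $\U$ on $t$. The run $(\rho,\upsilon)$ has total weight $0$, so its new weight on $P$ is $0$. The new weight of $(\rho',\upsilon)$ on $P$ is nonnegative. In terms of the original weights,
\[
\wt(\rho|_P)-\wt(\upsilon|_P)\leq2\max|\pi|
\quad\text{and}\quad
\wt(\rho'|_P)-\wt(\upsilon|_P)\geq-2\max|\pi|.
\]
Take $B=4\max|\pi|$.
\end{proof}

\begin{exa}
The automaton of Example~\ref{ex:branch} is not disambiguable. On $f(t,t)$, an optimal run has weight $t[p]$ on one copy of $t$, while another accepting run has weight $0$ on that copy. Since $t[p]$ is unbounded, no constant $B$ as in Lemma~\ref{lem:delay} exists.
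\end{exa}

\section{Polynomially Ambiguous Automata}\label{sec:poly}

Throughout this section, $\A$ is a reduced automaton that is not exponentially ambiguous, $Q$ is its set of states, and $\kappa\geq1$ bounds the ranks of its letters. We cut every tree into boundedly many pieces, each of which can be repeated horizontally or vertically. If $\A$ is disambiguable, repeating a piece will show that boundedly many runs on it suffice to approximate the optimum.

\subsection{Rigid states}

A state $q$ is \emph{rigid} if every tree has at most one run to $q$. This is decidable, by an emptiness test for the product of $\A$ with itself. As $\A$ is reduced, a transition with a rigid target has rigid sources.

\begin{lem}\label{lem:rigid}
Let $c=\kappa^{|Q|}$.
\begin{enumerate}
\item If $p\approx q$, every context has at most one run from $p$ to $q$.
\item If $a(q_1,\dots,q_k)\to q$ is a transition and $q_i\approx q$, then $q_j$ is rigid for all $j\neq i$.
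\item In a run on a tree, an antichain contains at most $c$ nodes with a non-rigid state.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, composing with a run from $q$ to $p$ gives a context with two runs from $q$ to $q$. Iterating it $k$ times and completing it into an accepted tree gives $2^k$ accepting runs on a tree of size $O(k)$.

(2) Otherwise, put a hole in position $i$, a tree with two runs to $q_j$ in position $j$, and trees with runs to the remaining sources in the other positions. This context contradicts~(1).

(3) Let $h(q)$ be the number of states $p$ with $p\preceq q$ and $p\not\approx q$. We prove the bound $\kappa^{h(q)}$ for runs to $q$, by induction on the tree. The bound is clear if the antichain is empty or consists of the root. If some child of the root has a state $p\approx q$, then by~(2) the subtrees of the other children carry only rigid states, and $h(p)=h(q)$. Otherwise, each of the at most $\kappa$ children contributes at most $\kappa^{h(q)-1}$ nodes.
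\end{proof}

\subsection{Types and segments}

Let $t$ be in the domain of $\A$. The \emph{type} of a node $x$ is the pair $(R,S)$, where $R$ is the set of states to which there is a run on the subtree at $x$, and $S\subseteq R$ is the set of states that accepting runs on $t$ take at $x$.

Types are computed by an unweighted automaton $\T$ whose states are the pairs $(R,S)$ with $\emptyset\neq S\subseteq R\subseteq Q$. Given a letter $a$ and sets $R_1,\dots,R_k$, consider the $a$-transitions of $\A$ whose tuple of sources is in $R_1\times\dots\times R_k$. There is a transition
\[
a((R_1,S_1),\dots,(R_k,S_k))\to(R,S)
\]
in $\T$ if $R$ is the set of their targets, and each $S_i$ is the set of $i$-th sources of those among them whose target is in $S$. The state $(R,S)$ is final if $S=R\cap F$. In an accepting run of $\T$, the first components are forced bottom-up and the second components are forced top-down. So $\T$ has the same domain as $\A$, and its only accepting run on a tree labels each node by its type. We write $|\T|$ for its number of states.

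\begin{defi}
A type is \emph{wide} if some tree of the domain has an antichain of $c+1$ nodes of this type, and \emph{narrow} otherwise. Nodes are called wide or narrow according to their type. A narrow node is \emph{passing} if it has exactly one narrow child, and the types of the node and of that child are $\approx$-equivalent in $\T$. The other narrow nodes are \emph{cuts}. The \emph{segments} of a tree are the connected components left after its cuts are removed.
\end{defi}

Whether a type is wide is an emptiness question for a regular tree language. Whether a node is passing, or a cut, depends only on the transition of $\T$ at that node.

\begin{lem}\label{lem:segments}
The numbers of cuts and of segments of a tree are bounded independently of the tree. Each segment is either
\begin{enumerate}
\item[(a)] a subtree all of whose nodes are wide, or
\item[(b)] a context whose hole is at a cut, in which the proper ancestors of the hole are passing and the other nodes are wide.
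\end{enumerate}
In case (b), the types of the root and of the hole are $\approx$-equivalent in $\T$.
\end{lem}

\begin{proof}
Let $x$ be a wide node. Take a tree with an antichain of $c+1$ nodes of the type of $x$, and replace the subtrees at these nodes with the subtree at $x$. The runs of $\T$ glue into an accepting run. Hence every descendant of $x$ is wide, and the narrow nodes are closed under taking ancestors.

The tree formed by the narrow nodes has at most $c|\T|$ leaves, since these form an antichain. It thus has at most $c|\T|$ branching nodes. Along each of its branches, the $\approx$-class of the type changes fewer than $|\T|$ times. This bounds the number of cuts.

The top node of a segment is the root of the tree or a child of a cut, which bounds the number of segments. If the top node is wide, we are in case~(a). Otherwise it is passing, and following narrow children down to the first cut gives case~(b).
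\end{proof}

A run of $\A$ on a segment $P$ is \emph{fitting} if, at each node of type $(R,S)$, the hole included, its state is in $S$. The fitting runs are exactly the restrictions to $P$ of accepting runs on the whole tree. Indeed, the state at the root of $P$ can be completed upwards since it is in $S$, and the state at the hole can be completed downwards since it is in $R$. Note that the set of fitting runs depends only on $P$ and on the types of its nodes.

A fitting run is \emph{pure} if, in case~(a), its root state is rigid, and in case~(b), its states at the root and at the hole are $\approx$-equivalent. We write $m(P)$ for the least weight of a fitting run on $P$, and $m^\circ(P)$ for the least weight of a pure one ($\infty$ if there is none).

\begin{lem}\label{lem:G}
One can compute a finitely ambiguous automaton $\G$ such that $\G(t)=\sum_P m^\circ(P)$, where $P$ ranges over the segments of $t$. Its domain consists of the trees in the domain of $\A$ for which this sum is finite.
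\end{lem}

\begin{proof}
The states of $\G$ are the pairs $((R,S),q)$ with $q\in S$, where $q$ must be rigid if $(R,S)$ is wide. On the first component, $\G$ runs $\T$. At a cut, the second components are not constrained further, and the weight is $0$. At any other node, they must form a transition of $\A$, whose weight is used. At a passing node we also require the state to be $\approx$-equivalent to the state of the narrow child. A state is final, with weight $0$, if its first component is final.

An accepting run of $\G$ restricts to a pure run on each segment. Conversely, a pure run has rigid states at all wide nodes: in case~(a) because its root state is rigid, and in case~(b) by Lemma~\ref{lem:rigid}(2), since all states on the path to the hole are $\approx$-equivalent. Each cut is the hole of at most one segment. So every choice of one pure run per segment comes from an accepting run of $\G$, which proves the formula.

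A segment has at most $|Q|^2$ pure runs, by rigidity or by Lemma~\ref{lem:rigid}(1), and a cut has at most $|Q|$ possible states. By Lemma~\ref{lem:segments}, $\G$ is finitely ambiguous.
\end{proof}

\subsection{Deciding determinizability}

\begin{thm}\label{thm:dec}
For automata that are not exponentially ambiguous, and in particular for polynomially ambiguous automata, disambiguability and determinizability are decidable.
\end{thm}

\begin{proof}
Reduce the given automaton $\A$ and compute $\G$. Suppose that $\A$ is disambiguable. By Lemma~\ref{lem:approx} (proved below), $\G$ has the same domain as $\A$ and $\A-\G$ is bounded. Applying Proposition~\ref{prop:compare} to $\G$ and an unambiguous equivalent of $\A$ shows that $\G$ is disambiguable too.

We therefore test whether the two domains are equal and, by Theorem~\ref{thm:Paul}, whether $\G$ is disambiguable. If so, we compute an unambiguous $\U$ equivalent to $\G$ by Corollary~\ref{cor:re}, and test whether $\A-\U$ is bounded by Proposition~\ref{prop:compare}. If one of the three tests fails, $\A$ is not disambiguable, hence not determinizable. Otherwise, Proposition~\ref{prop:compare} provides an unambiguous automaton equivalent to $\A$, and Theorem~\ref{thm:Paul} decides whether it is determinizable.
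\end{proof}

\begin{lem}\label{lem:approx}
If $\A$ is disambiguable, then $\G$ has the same domain as $\A$, and $\A-\G$ is bounded.
\end{lem}

\begin{proof}
Let $B$ be given by Lemma~\ref{lem:delay}, and let $P$ be a segment of a tree $t$ in the domain of $\A$. Consider any occurrence of $P$, with the same types, in any tree of the domain. Fitting runs on this occurrence extend to accepting runs. So every optimal run $\rho$ on that tree satisfies
\begin{equation}\label{eq:near}
m(P)\leq\wt(\rho|_P)\leq m(P)+B.
\end{equation}
We now find such an occurrence on which $\rho$ is pure.

In case~(a), we repeat $P$ horizontally. Take a tree with an antichain of $c+1$ nodes that have the type of the root of $P$, and replace the subtrees at these nodes with $P$. The runs of $\T$ glue, so every copy has the same types as $P$. By Lemma~\ref{lem:rigid}(3), an optimal run has a rigid state at the root of some copy.

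In case~(b), we repeat $P$ vertically. Let $\tau$ and $\tau'$ be the types of its root and of its hole. Since $\tau\approx\tau'$, some context $D$ has a run of $\T$ from $\tau$ to $\tau'$. In $t$, replace $P$ with the composition $PDPD\cdots P$ containing $|Q|$ copies of $P$. Again the runs of $\T$ glue, and every copy has the same types as $P$. Along the branch through these copies, the $\approx$-class of the state of an optimal run changes at most $|Q|-1$ times. The run is therefore pure on some copy.

In both cases, \eqref{eq:near} gives $m(P)\leq m^\circ(P)\leq m(P)+B$. In particular, $t$ is in the domain of $\G$. Applying~\eqref{eq:near} to an optimal run $\rho$ on $t$ itself gives $|\wt(\rho|_P)-m^\circ(P)|\leq B$ for every segment $P$. The rest of the total weight of $\rho$ comes from the cuts and from the final state. We conclude by Lemma~\ref{lem:segments}.
\end{proof}

\section{Automata of Unrestricted Ambiguity}\label{sec:undec}

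We now reduce the halting problem to determinizability. Min-plus automata can already check counter computations on words, but the delays then grow with the counters, also on incorrect computations. In our automaton, each step of the simulation caps the delays by \emph{budgets} read from two further subtrees. A tree has a larger budget than its subtrees only if the computation that it describes is correct.

\subsection{Counter machines}

A \emph{two-counter machine} $\M$ has locations $0,\dots,\ell$ and counters $x_1,x_2\in\Nat$. An \emph{instruction} has a source location and a target location. It increments a counter, decrements a counter that is positive, or checks that a counter is zero. At most one instruction is enabled in each configuration. A \emph{computation} is a finite sequence of instructions that can be executed from location $0$ with both counters at $0$. We write $N\in\Nat\cup\{\infty\}$ for the supremum of the lengths of the computations. The machine \emph{halts} if $N$ is finite. The halting problem is complete for the recursively enumerable sets~\cite{Min67}.

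We represent the configuration with location $p$ and counters $x_1,x_2$ by the vector
\[
\gamma=(p,-p,x_1,-x_1,x_2,-x_2)\in\Z^6.
\]
An instruction $a$ adds a fixed vector $d_a$ to $\gamma$. It is enabled iff
\[
\gamma_i+g_{a,i}\geq0\qquad\text{for all }i\in\{1,\dots,6\},
\]
for suitable constants $g_{a,i}\in\Z\cup\{\infty\}$. Indeed, the location is tested by one inequality on $\gamma_1$ and one on $\gamma_2$, a decrement requires $x_j-1\geq0$, and a zero check requires $-x_j\geq0$.

Let $W=\ell+1$. We write $\gamma^n$ for the configuration after $n$ steps, when it exists. Then
\begin{equation}\label{eq:W}
\gamma^0=0,\qquad |d_{a,i}|\leq W,\qquad |\gamma^n_i|\leq n+W-1.
\end{equation}

\subsection{The automaton $\A_\M$}

The alphabet consists of a ternary letter $a$ for each instruction, two binary letters $b_1,b_2$, a unary letter $\#$, and two constants $\bot,\top$. The eleven states are
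\[
e,\ z,\ r,\ 1,\dots,6,\ p_1,\ p_2.
\]
The final states are $p_1$ and $p_2$, with weight $0$.

The first nine states simulate $\M$. There is a transition $\bot\xrightarrow{0}q$ for each of these nine states $q$. For each instruction $a$ and each $i\in\{1,\dots,6\}$, we have
\[
a(z,z,z)\xrightarrow{0}z,\qquad a(r,z,z)\xrightarrow{1}r,\qquad a(i,z,z)\xrightarrow{d_{a,i}}i.
\]
Moreover, for each triple $(q,q',w)$ in the set
\[
\{(e,z,0)\}\ \cup\ \{(i,z,g_{a,i})\mid g_{a,i}\neq\infty\}\ \cup\ \{(i,r,W)\mid 1\leq i\leq6\}
\]
and each $j\in\{1,\dots,6\}$, we have
\[
a(q,q',z)\xrightarrow{w}e,\quad
a(q,q',z)\xrightarrow{w+1}z,\quad
a(q,q',r)\xrightarrow{w+1}r,\quad
a(q,q',r)\xrightarrow{w+W}j.
\]

The last two states make the budgets visible in the values of $\A_\M$. For $i,j\in\{1,2\}$, let $\delta_{ij}$ be $1$ if $i=j$ and $0$ otherwise. We have
\[
\top\xrightarrow{0}p_i,\qquad
\#(p_j)\xrightarrow{0}p_i,\qquad
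b_j(p_i,z)\xrightarrow{\delta_{ij}}p_i,\qquad
b_j(p_{3-i},r)\xrightarrow{0}p_i.
\]

A \emph{simulation tree} is a tree built from $\bot$ and the instructions. It has runs to each of the first nine states and to no other. A \emph{comb} is a tree of the form $\top$, $\#(s)$ or $b_j(s,u)$, where $s$ is a comb and $u$ is a simulation tree. It has runs to $p_1$ and $p_2$ and to no other state. The remaining trees have no run.

\subsection{Budgets}

\begin{defi}
The \emph{budget} of a simulation tree $t$ is $K(t)=t[r]-t[z]$. Its \emph{trace} $\sigma(t)$ and its \emph{offset} $o(t)$ are defined by $\sigma(\bot)=\varepsilon$, $o(\bot)=0$ and, for $t=a(s,u,v)$,
\[
\sigma(t)=\sigma(s)\,a,\qquad o(t)=o(s)+u[z]+v[z].
\]
We let $\hat t[q]=t[q]-o(t)$.
\end{defi}

For $t=a(s,u,v)$, equation~\eqref{eq:rec} becomes
\begin{align}
\hat t[e]&=\min\Bigl\{\hat s[e],\ \ \min_i\bigl(\hat s[i]+g_{a,i}\bigr),\ \ \min_i\hat s[i]+W+K(u)\Bigr\},\label{eq:e}\\
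\hat t[z]&=\min\bigl\{\hat s[z],\ \ \hat t[e]+1\bigr\},\label{eq:z}\\
\hat t[r]&=\min\bigl\{\hat s[r]+1,\ \ \hat t[e]+1+K(v)\bigr\},\label{eq:r}\\
\hat t[i]&=\min\bigl\{\hat s[i]+d_{a,i},\ \ \hat t[e]+W+K(v)\bigr\}\qquad(1\leq i\leq6).\label{eq:i}
\end{align}
Informally, the values $\hat t[1],\dots,\hat t[6]$ follow the configuration along the trace, and the budget of $v$ caps them from above. The value $\hat t[e]$ becomes negative, and stays so, when a test fails or when one of the six values falls too low for the budget of $u$. In that case the budget of $t$ cannot exceed the budget of $v$.

\begin{lem}\label{lem:sound}
Every simulation tree $t$ satisfies the following, where $n=|\sigma(t)|$.
\begin{enumerate}
\item $\hat t[e]\leq0$, $\ \hat t[z]=\min\{0,\hat t[e]+1\}$ and $\hat t[r]\leq n$.
\item If $\hat t[e]=0$, then $\sigma(t)$ is a computation, and $\hat t[i]\leq\gamma^n_i$ for $1\leq i\leq6$.
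\item $0\leq K(t)\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. For $t=\bot$, all nine values are $0$ and the claims hold. Let $t=a(s,u,v)$.

(1) By~\eqref{eq:e}, $\hat t[e]\leq\hat s[e]\leq0$. By~\eqref{eq:z},
\[
\hat t[z]=\min\{0,\ \hat s[e]+1,\ \hat t[e]+1\}=\min\{0,\ \hat t[e]+1\}.
\]
By~\eqref{eq:r}, $\hat t[r]\leq\hat s[r]+1\leq n$.

(2) If $\hat t[e]=0$, then $\hat s[e]=0$. So $\sigma(s)$ is a computation, and $\hat s[i]\leq\gamma^{n-1}_i$. By~\eqref{eq:e},
\[
\gamma^{n-1}_i+g_{a,i}\ \geq\ \hat s[i]+g_{a,i}\ \geq\ 0\qquad(1\leq i\leq6).
\]
Thus $a$ is enabled in $\gamma^{n-1}$, and $\sigma(t)$ is a computation. By~\eqref{eq:i}, $\hat t[i]\leq\gamma^{n-1}_i+d_{a,i}=\gamma^n_i$.

(3) Since $K(s)\geq0$ and $K(v)\geq0$, each term in~\eqref{eq:r} is at least the corresponding term in~\eqref{eq:z}. So $K(t)\geq0$. For the upper bound there are two cases. If $\hat t[e]=0$, then $\hat t[z]=0$ and $K(t)=\hat t[r]\leq n\leq N$, by~(1) and~(2). If $\hat t[e]\leq-1$, then $\hat t[z]=\hat t[e]+1$ by~(1), and~\eqref{eq:r} gives $K(t)\leq K(v)\leq N$.
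\end{proof}

Conversely, a budget of $n$ is enough to simulate step $n+1$.

\begin{lem}\label{lem:complete}
For every natural number $n\leq N$, there is a simulation tree $t_n$ such that
\[
t_n[e]=t_n[z]=0,\qquad t_n[r]=n,\qquad t_n[i]=\gamma^n_i\quad(1\leq i\leq6).
\]
\end{lem}

\begin{proof}
Let $t_0=\bot$. For $n<N$, let $t_{n+1}=a(t_n,t_n,t_n)$, where $a$ is the instruction enabled in $\gamma^n$. We prove the claim, together with $o(t_n)=0$, by induction. It holds for $t_0$.

Assume it for $t_n$. Then $o(t_{n+1})=0$ and $K(t_n)=n$. In~\eqref{eq:e}, the first term is $0$, the second is nonnegative because $a$ is enabled, and the third is nonnegative by~\eqref{eq:W}. So $t_{n+1}[e]=0$. Equations~\eqref{eq:z} and~\eqref{eq:r} give $t_{n+1}[z]=0$ and $t_{n+1}[r]=n+1$. Finally, \eqref{eq:i} and~\eqref{eq:W} give $t_{n+1}[i]=\min\{\gamma^{n+1}_i,\,W+n\}=\gamma^{n+1}_i$.
\end{proof}

\subsection{Undecidability}

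\begin{thm}\label{thm:undec}
If $\M$ halts, then $\A_\M$ is determinizable. If $\M$ does not halt, then every automaton equivalent to $\A_\M$ is exponentially ambiguous.

Consequently, let $\mathcal C$ be any class of automata that contains the deterministic ones and no exponentially ambiguous one. It is undecidable whether an automaton with eleven states has an equivalent in $\mathcal C$.
\end{thm}

\begin{proof}
If $N$ is finite, all budgets are at most $N$ by Lemma~\ref{lem:sound}. By Lemma~\ref{lem:cap} (proved below), the delays of $\A_\M$ are then bounded, and Proposition~\ref{prop:subset} applies. If $N=\infty$, then Lemma~\ref{lem:expo} (also proved below) applies to every equivalent automaton. Hence $\A_\M$ has an equivalent in $\mathcal C$ iff $\M$ halts, and $\A_\M$ is computable from $\M$.
\end{proof}

The theorem covers the classes of deterministic, finitely sequential, unambiguous, finitely ambiguous and polynomially ambiguous automata.

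\begin{lem}\label{lem:cap}
Let $H\in\Nat$. If all simulation trees that are subtrees of $t$ have budget at most $H$, then $\Delta(t)\leq2H+3W$.
\end{lem}

\begin{proof}
The delay is $0$ if $t$ has no run, or if its root is labelled $\bot$, $\top$ or $\#$.

Let $t=a(s,u,v)$ be a simulation tree. By~\eqref{eq:z}--\eqref{eq:i}, all nine values $\hat t[q]$ are at most $\hat t[e]+W+H$. By Lemma~\ref{lem:sound}, $\hat t[r]\geq\hat t[z]\geq\hat t[e]$. By~\eqref{eq:e}, $\hat s[i]\geq\hat t[e]-W-H$. Together with~\eqref{eq:i}, \eqref{eq:W} and $K(v)\geq0$, this gives $\hat t[i]\geq\hat t[e]-2W-H$. The bound follows.

Let $t=b_j(s,u)$ be a comb, and let $\mu=\min\{s[p_1],s[p_2]\}$. For $i\in\{1,2\}$, the value
\[
t[p_i]-u[z]=\min\{s[p_i]+\delta_{ij},\ s[p_{3-i}]+K(u)\}
\]
lies between $\mu$ and $\mu+H+1$. So $\Delta(t)\leq H+1$.
\end{proof}

\begin{lem}\label{lem:expo}
Let $\B$ be an automaton with $m$ states that is equivalent to $\A_\M$. If $N\geq2\cdot m!$, then $\B$ is exponentially ambiguous. This holds even if $\B$ has real weights.
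\end{lem}

\begin{proof}
Let $L=m!$, and let $u=t_{2L}$ be given by Lemma~\ref{lem:complete}. Thus $u[z]=0$ and $u[r]=2L$. To each word over $\{b_1,b_2,\#\}$ we associate a comb:
\[
\comb(\varepsilon)=\top,\qquad\comb(wb_j)=b_j(\comb(w),u),\qquad\comb(w\#)=\#(\comb(w)).
\]
On a letter $b_j$, including its copy of $u$, the automaton $\A_\M$ can stay in $p_i$ at least cost $\delta_{ij}$, or change state at least cost $2L$. At the start and after each $\#$, it chooses its state freely. Hence
\begin{equation}\label{eq:blocks}
\A_\M\bigl(\comb(b_1^{x_1}b_2^{y_1}\#\cdots b_1^{x_k}b_2^{y_k}\#)\bigr)=\sum_{i=1}^k\min\{x_i,y_i\}
\end{equation}
whenever $\min\{x_i,y_i\}\leq2L$ for all $i$.

Fix $k\geq1$. Let $\beta_1=b_1^{L}b_2^{2L}\#$ and $\beta_2=b_1^{2L}b_2^{L}\#$. Each of these blocks contains a \emph{short power}, of length $L$, and a \emph{long power}, of length $2L$. For each $\alpha\in\{1,2\}^k$, fix an optimal run $\rho_\alpha$ of $\B$ on $\comb(\beta_{\alpha_1}\cdots\beta_{\alpha_k})$, and let $V$ be its total weight.

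A run on $\comb(w)$ has a state after each prefix of $w$. Call \emph{loop} a factor of one of the powers, of length $h$ with $1\leq h\leq m$, that has the same state at both ends. Its weight is the weight of the run on the corresponding context, including the $h$ copies of $u$. Deleting or duplicating a loop of weight $\omega$ in $\rho_\alpha$ gives an accepting run of total weight $V-\omega$ or $V+\omega$. Since $h\leq L$, equation~\eqref{eq:blocks} applies to the two modified combs, and we obtain the following.
\begin{itemize}
\item If the loop is in a short power, their values are $V-h$ and $V+h$. So $V-\omega\geq V-h$ and $V+\omega\geq V+h$, that is, $\omega=h$.
\item If the loop is in a long power, both values are $V$. So $\omega=0$.
\end{itemize}

As $L\geq m$, each short power contains a loop. Choose one, of length $h$ say, and insert $L/h$ further copies of it. Doing so in every block turns $\rho_\alpha$ into an accepting run $\rho'_\alpha$ on the tree
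\[
t=\comb\bigl((b_1^{2L}b_2^{2L}\#)^k\bigr),
\]
which does not depend on $\alpha$. In the $i$-th block of $\rho'_\alpha$, the power of $b_{\alpha_i}$ contains a loop of positive weight. On the other power the run has not changed, so all loops there have weight $0$. Thus $\rho'_\alpha$ determines $\alpha$, and $t$ has at least $2^k$ accepting runs. Its size is $1+k\bigl(4L(1+|u|)+1\bigr)$, which is linear in $k$.
\end{proof}

\begin{rem}[Horizontal and vertical delays]
By~\eqref{eq:r} and $\hat t[z]\geq\hat t[e]$, we have $K(a(s,u,v))\leq K(v)+1$. Suppose that each branch of a tree moves at most $H$ times to a child other than the first. Then all its budgets are at most $H$, and its delay is at most $2H+3W$, however long its traces are. This is a weighted counterpart of the height bounded memory of~\cite{FGRS19}, and it holds for every $\M$. What is undecidable is whether the bound can be made independent of $H$.
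\end{rem}

\subsection{Consequences}

\begin{cor}
Determinizability and disambiguability are complete for the recursively enumerable sets. No computable function of a determinizable automaton bounds the number of states of its smallest deterministic equivalent.
\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{cor:re} and Theorem~\ref{thm:undec}. If $\M$ halts and $\A_\M$ has a deterministic equivalent with $m$ states, then $N<2\cdot m!$ by Lemma~\ref{lem:expo}. A total computable bound on $m$ would therefore decide the halting problem.
\end{proof}

If the number of states is not fixed, the alphabet and the weights can be.

\begin{cor}
For every class $\mathcal C$ as in Theorem~\ref{thm:undec}, the existence of an equivalent in $\mathcal C$ is undecidable for automata with weights in $\{0,1\}$ over one binary letter, one unary letter and one constant.
\end{cor}

\begin{proof}
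Adding a constant $\lambda$ to all transition weights of an automaton adds $\lambda|t|$ to its value on $t$, and does not change its runs. We may therefore replace $\A_\M$ by an automaton $\A$ with transition weights in some interval $[0,H]$ and final weights $0$, for which the two assertions of Theorem~\ref{thm:undec} still hold. Number its letters $a_1,a_2,\dots$ With a binary letter $f$, a unary letter $g$ and a constant $\diamond$, let
\[
\enc(a_j(t_1,\dots,t_k))=f(\cdots f(f(g^{H+j}(\diamond),\enc(t_1)),\enc(t_2))\cdots,\enc(t_k)).
\]
This encoding is injective. Let $\A'$ guess a transition of $\A$ at each leaf, pay its weight one unit at a time on the letters $g$, and check its letter and its sources. Then $\A'$ has weights in $\{0,1\}$, it accepts only encodings, and $\A'(\enc(t))=\A(t)$.

If $\A$ has a deterministic equivalent, so does $\A'$. The new automaton counts the letters $g$ to identify $a_j$ and collects the states of the arguments. It applies the completed transition, and pays for it, when the current subtree is used as a right child or is the whole tree.

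Conversely, let $\B'$ be equivalent to $\A'$. Define $\B$ on the same states, with the same final weights. The weight of $a_j(q_1,\dots,q_k)\to q$ is the least weight of a run of $\B'$ on the pattern that encodes $a_j$, with $q_1,\dots,q_k$ at the arguments and $q$ at the root. The transition is absent if there is no such run. Then $\B$ is equivalent to $\A$. Distinct accepting runs of $\B$ on $t$ extend to distinct accepting runs of $\B'$ on $\enc(t)$, which has size $O(|t|)$. So if $\M$ does not halt, $\B'$ is exponentially ambiguous.
\end{proof}

We finally turn to nested words. A \emph{min-plus visibly pushdown automaton} is a visibly pushdown automaton~\cite{AM09} with integer weights on its transitions and final states. It maps a well-nested word to the least total weight of its accepting runs.

\begin{cor}
It is undecidable whether a min-plus visibly pushdown automaton has a deterministic equivalent, and whether it has an unambiguous one.
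\end{cor}

\begin{proof}
Let $\lin(a(t_1,\dots,t_k))=c_a\,\lin(t_1)\cdots\lin(t_k)\,r_a$, where $c_a$ is a call and $r_a$ is a return. From a tree automaton $\A$ we build a visibly pushdown automaton $\V$ that accepts only linearizations, with $\V(\lin(t))=\A(t)$. Its state holds the letter of the current node and the states of the children already read, starting with a dummy node of rank one. On a call, it pushes its state and starts an empty list. On a return, it applies a transition of $\A$, pays its weight, and appends the target to the popped list. It accepts, with the final weight of $q$, when the list of the dummy node is a final state $q$. This construction preserves determinism. So if $\M$ halts, the automaton built from $\A_\M$ has a deterministic equivalent.

Conversely, suppose that it has an unambiguous equivalent $\V'$. Build a tree automaton whose state at a node is the pair of states of $\V'$ before and after the linearization of the subtree. A transition checks that the pairs of consecutive children match, and that a call and a return with the same stack symbol complete them into the pair of the parent. Its weight is the least sum of the weights of such a call and return. The final pairs consist of an initial and a final state, and carry the weight of the latter. This automaton is equivalent to $\A_\M$. It is unambiguous, since distinct accepting runs extend to distinct accepting runs of $\V'$. By Theorem~\ref{thm:undec}, $\M$ halts.
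\end{proof}

\section{Conclusion and Remarks}

Determinizability of min-plus automata, which is decidable on words, is undecidable on trees and on nested words. The reduction relies on branching: the delay reached in one subtree serves as a cap on the delays in another. Consider the following classes of functions on trees:
\[
\text{deterministic}\subseteq\text{unambiguous}\subseteq\text{finitely ambiguous}\subseteq\text{polynomially ambiguous}.
\]
For an arbitrary min-plus tree automaton, membership in each of these four classes is undecidable. For a polynomially ambiguous automaton, membership in each of the first two is decidable.

\subsection*{Further Directions}
We have not determined the least number of states for which determinizability is undecidable. We also give no complexity bound for Theorem~\ref{thm:dec}, whose algorithm uses a search and a boundedness test. Finally, our results leave open whether one can decide that a polynomially ambiguous tree automaton has a finitely sequential, or a finitely ambiguous, equivalent.

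\end{document}
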